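\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\zb}{\bar z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Three-gluon exchange in closed form and the energy dependence of the Pomeron--Odderon charge asymmetry in $\gamma\gamma\to\pi^+\pi^-\,\pi^+\pi^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve for the Pomeron--Odderon charge asymmetry in the production of two pion pairs by real photons, at all energies in the leading logarithmic approximation. The two-loop Odderon integral, previously evaluated for this observable by Monte Carlo methods, is reduced to products of two logarithms for arbitrary two-pion distribution amplitudes. For the asymptotic shape the two helicity amplitudes are $\frac{4\pi}{27}(\pi^2+3)$ and $\frac{4\pi}{105}(\pi^2+11-18\zeta_3)$. Their evolution with energy is given by one-dimensional integrals with elementary weights, with no truncation in conformal spin. Evolution changes the Born picture qualitatively. The Pomeron cross section at first decreases, and one-photon exchange overtakes the Odderon. For $\alpha_s\geq0.25$ the asymmetry therefore reverses its sign, at an energy that does not depend on the pair masses or on the $\pi\pi$ phases.
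\end{abstract}

\maketitle

\section{Introduction}

The Odderon \cite{LN}, the charge-odd partner of the Pomeron, has experimental support from elastic $pp$ and $p\bar p$ scattering \cite{D0}. Its perturbative version, a color singlet of three reggeized gluons, remains to be identified. Its amplitude is small, which favors observables linear in it \cite{BRM}. Charge asymmetries of pion pairs are the standard example \cite{HPST,Bolz}, and they are now being revisited in the shockwave formalism \cite{Crepet}.

Pire, Schwennsen, Szymanowski and Wallon \cite{PSSW} proposed the double charge asymmetry in
\begin{equation}
\gamma\;\gamma\to(\pi^+\pi^-)\;(\pi^+\pi^-) .\label{proc}
\end{equation}
They worked at Born level and integrated the three-gluon exchange numerically, since the available analytic techniques did not cover its two-loop topology. They left out BFKL \cite{BFKL} and BKP \cite{BKP} evolution, expecting it to matter little at moderate energies. To our knowledge this is still the status of the observable.

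Here we keep their impact factors and remove both limitations. The Born Odderon amplitudes are given for any generalized distribution amplitude (GDA) in Eqs.~(\ref{Op}) and (\ref{Om}). Their leading logarithmic (LL) resummation is Eq.~(\ref{Oy}). The asymmetry at all energies is Eq.~(\ref{A}), from which we derive its change of sign.

The closest earlier work is the following. The Born two-gluon amplitude is known from $\gamma\gamma\to\rho\rho$ \cite{GPS,Chernyak}. Its BFKL evolution was studied in Ref.~\cite{GS}, and an integral representation of the impact factor for all conformal spins was given in Ref.~\cite{EFMP}. That only finitely many spins may couple was seen for $\gamma^*\to\gamma$ in Ref.~\cite{MN}. We need the Pomeron only as an ingredient. Born three-gluon exchange was applied to tensor mesons in Ref.~\cite{GI}. We have not been able to compare with the formulas of that paper; any overlap would concern the Born level only. For the evolution we use the Odderon states of Bartels, Lipatov and Vacca (BLV) \cite{BLV}, whose dipole form is discussed in Refs.~\cite{KSW,Prygarin}. They have been applied to $\gamma p\to\eta_cp$ at the saddle point \cite{BBCV}, and to $\gamma\gamma\to\eta_c\eta_c$ numerically with conformal spins $\pm1$ \cite{BE}.

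\section{Kinematics}

We take $s\gg|t|\gg m_{2\pi}^2$, real photons and massless quarks ($\mu=0$ in Ref.~\cite{PSSW}). The upper pair has transverse momentum $\vec p$, with $t=-\vec p^{\,2}$. Its decay angle is $\theta$, and $\beta^2=1-4m_\pi^2/m_{2\pi}^2$. The quark carries a momentum fraction $z=1-\zb$. Primes refer to the lower pair.

Transverse momenta of the exchanged bosons are written as complex numbers $k_i$ in units of $|\vec p|$, with $\sum_ik_i=1$. We set
\begin{equation}
w=2k-1,\quad u=2z-1,\quad L(x)=\ln|x|^2,\quad \ell(u)=\ln\frac{1+u}{1-u},\quad \lambda(u)=\ln(1-u^2),
\end{equation}
so that $L(1\pm u)=\lambda\pm\ell$. Integrals over $u$ run from $-1$ to $1$.

Two integrals over a large disc will suffice. With $L_{ij}=L(x_i-x_j)$, and up to terms independent of the $x_i$,
\begin{align}
\int\frac{d^2w}{(w-x_1)(w^*-x_2^*)}&=-\pi L_{12},\label{I1}\\
\int\frac{d^2w\;L(w-x_3)}{(w-x_1)(w^*-x_2)}&=\frac\pi2\left[L_{13}L_{23}-L_{12}L_{13}-L_{12}L_{23}\right]\qquad(x_i\ \text{real}).\label{I2}
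\end{align}
The first is standard. The second integral is real, so with $L_i=L(w-x_i)$ its integrand can be replaced by
\[
\tfrac14L_3\,\nabla L_1\!\cdot\!\nabla L_2=\tfrac18L_3\left[\Delta(L_1L_2)-L_1\Delta L_2-L_2\Delta L_1\right].
\]
Green's formula and $\Delta L_i=4\pi\delta^2(w-x_i)$ then give Eq.~(\ref{I2}). The omitted terms cancel in every combination used below.

\section{Scattering amplitudes}

\subsection{Impact factors and distribution amplitudes}

Our input is the impact representation of Ref.~\cite{PSSW} for the exchange of one photon, two gluons and three gluons ($N=1,2,3$):
\begin{equation}
\cM_\gamma=\frac{s}{2t}J_1J_1',\qquad
\cM_{\mathbb P}=-is\!\int\!\frac{d^2\vec k_1\,J_2J_2'}{(2\pi)^2\vec k_1^{\,2}\vec k_2^{\,2}},\qquad
\cM_{\mathbb O}=-\frac{8\pi^2s}{3!}\!\int\!\frac{d^2\vec k_1d^2\vec k_2\,J_3J_3'}{(2\pi)^6\vec k_1^{\,2}\vec k_2^{\,2}\vec k_3^{\,2}} .
\end{equation}
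The three impact factors can be written in one formula,
\begin{equation}
J_N=c_N\int_0^1\!dz\,(z-\zb)\,\Phi(z)\;\vec\varepsilon\cdot\vec Q_N,\qquad
\vec Q_N=-\!\!\sum_{S\subset\{1,\dots,N\}}\!\!(-1)^{|S|}\frac{\vec k_S-z\vec p}{(\vec k_S-z\vec p)^2}.
\end{equation}
Here $\vec k_S=\sum_{i\in S}\vec k_i$, $c_1=e^2/2$, $c_2=-ieg^2\delta^{ab}/4N_c$ and $c_3=-ieg^3d^{abc}/24N_c$. The GDA $\Phi$ is the isovector one for $N=2$ and the isoscalar one for $N=1,3$.

We write $(z-\zb)\Phi=c\,(1-u^2)\,p(u)$. The profile $p$ is real and bounded, odd for the isovector and even for the isoscalar GDA. A general GDA is a linear combination of such terms. All four models of Ref.~\cite{PSSW} have the asymptotic shapes
\begin{align}
I=1:&\quad p=u,&c&=\tfrac32G_1,&G_1&=\beta f_1\cos\theta,\nonumber\\
I=0:&\quad p=u^2,&c&=\tfrac54G_0,&G_0&=-\tfrac12(3-\beta^2)f_0+\beta^2f_2P_2(\cos\theta).\label{gda}
\end{align}
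They differ only in the complex functions $f_l(m_{2\pi})$, which we leave arbitrary.

For a circular polarization, $\vec\varepsilon\cdot\vec v/\vec v^{\,2}$ equals $1/(\sqrt2\,v)$ or $-1/(\sqrt2\,v^*)$. Define
\begin{equation}
F(w)=(1-w^2)\int\frac{du\,p(u)}{w-u}=\int du\,\frac{(1-u^2)p(u)}{w-u}-\int du\,(w+u)\,p(u).\label{F}
\end{equation}
This function vanishes at $w=\pm1$ and has parity opposite to that of $p$. Complementary subsets $S$ have opposite $w$, and the last term of Eq.~(\ref{F}) drops out of the sum over $S$ for $N\ge2$. Up to a sign and complex conjugation of $D_N$, we obtain
\begin{equation}
J_N=\frac{\sqrt2\,c\,c_N}{|\vec p|}D_N,\qquad D_1=\int du\,p,\qquad D_2=F(w_1),\qquad D_3=VF\equiv\sum_{i=1}^3F(w_i).
\end{equation}

We introduce the two-gluon and three-gluon scalar products
\begin{equation}
\langle F',F\rangle=\int\frac{d^2w\;F'^*F}{|1-w^2|^2},\qquad (D',D)=\frac1{24\pi}\int\frac{d^2k_1d^2k_2\;D'^*D}{|k_1k_2k_3|^2}.
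\end{equation}
The amplitudes with $J_z=0$ (label $+$) and $|J_z|=2$ (label $-$) are governed by
\begin{equation}
\cP_+=\langle F',F\rangle,\quad \cP_-=\langle F'^*,F\rangle,\quad \cO_+=(VF',VF),\quad \cO_-=(VF'^*,VF).
\end{equation}
Each label occurs twice among the four polarization states. For the GDAs (\ref{gda}), $N_c=3$ and $d^{abc}d^{abc}=40/3$, collecting factors gives
\begin{equation}
\cM_\pm=\frac{16\pi\alpha\alpha_s^2\,s}{t^2}\Big[\,i\,\cP_\pm G_1G_1'+\kappa\alpha_s(\cO_\pm-\cO_\gamma)\,G_0G_0'\Big],\qquad
\kappa=\frac{125}{1944},\quad \cO_\gamma=\frac{27\pi}{10}\frac{\alpha}{\alpha_s^3},\label{M}
\end{equation}
up to an overall sign. The constant $\cO_\gamma$ represents photon exchange.\footnote{We keep $c_1=e^2/2$ from Ref.~\cite{PSSW}. Weighting flavors by $e_u^2+e_d^2=5/9$ in place of $1/2$ would multiply $\cO_\gamma$ by $100/81$ and shift the numbers derived from it accordingly.}

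\subsection{Born amplitudes}

The function $VF$ is bounded and vanishes as a power when any $k_i\to0$. The three terms of $VF'$ therefore give convergent and equal contributions to $\cO_\pm$. Keep the term $F'(w_3)=-F'(w)$, where $w=2k-1$ and $k=k_1+k_2$. Then
\begin{equation}
\cO_+=-\frac1{2\pi}\langle F',W\rangle,\qquad \cO_-=-\frac1{2\pi}\langle F'^*,W\rangle,\qquad
W(w)=|k|^2\!\int\! d^2k_1\,\frac{F(w_1)+F(w_2)-F(w)}{|k_1k_2|^2}.\label{W}
\end{equation}

Terms of $F$ proportional to $k$ cancel in $W$. We may thus replace $F$ by $\frac12\int du\,(1-u^2)\,p\,g_z$, with $g_z(k)=1/(k-z)+1/z$. The key identity is
\begin{equation}
g_z(k_1)+g_z(k_2)-g_z(k)=\frac{k_1k_2}{z(k-z)}\left[\frac1{k_1-z}+\frac1{k_2-z}\right].
\end{equation}
Its numerator cancels the holomorphic half of both propagators. Writing $1/(k_1k_2)^*=(1/k_1^*+1/k_2^*)/k^*$ and using Eq.~(\ref{I1}), we find
\begin{equation}
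W(w)=2\pi\int du\,p(u)\,\frac{(1-u)(1+w)}{w-u}\,\big[L(w-u)-L(1+u)\big].
\end{equation}

For $J_z=0$ this gives, with $L_\delta=L(u-u')$,
\begin{align}
\cO_+&=\int du\,du'\,p\,p'\int d^2w\left[\frac1{w-1}-\frac1{w-u}\right]\frac{L(w-u)-L(1+u)}{w^*-u'}\nonumber\\
&=\frac\pi2\int du\,du'\,p\,p'\Big\{L_\delta^2+L_\delta\big[L(1-u)-L(1-u')-2L(1+u)\big]+L(1-u')\big[2L(1+u)-L(1-u)\big]\Big\},
\end{align}
by Eqs.~(\ref{I1}) and (\ref{I2}). Since $p$ and $p'$ are even, every $L(1\pm u)$ can be replaced by $\lambda(u)$, and likewise for $u'$. The integrand then factorizes:
\begin{equation}
\boxed{\;\cO_+=\frac\pi2\int du\,du'\,p(u)\,p'(u')\,\ln\frac{(u-u')^2}{1-u^2}\,\ln\frac{(u-u')^2}{1-u'^2}\;}\label{Op}
\end{equation}

For $|J_z|=2$ we split $(1+w)/[(w-u)(w-u')]$ and $1/(1-w^{*2})$ into partial fractions. This yields
\begin{equation}
\cO_-=\frac\pi2\int du\,du'\,p\,p'\,\frac{(1-u)(1+u')\,T(u')-(1-u^2)\,T(u)}{u-u'},
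\end{equation}
where, again by Eqs.~(\ref{I1}) and (\ref{I2}),
\begin{align}
T(u')&=\frac1\pi\int d^2w\left[\frac1{w^*+1}-\frac1{w^*-1}\right]\frac{L(w-u)-L(1+u)}{w-u'}\nonumber\\
&=\ell\,(L_\delta-\lambda')-\ell'\,(L_\delta-\lambda)+2\ell\ell' ,\qquad T(u)=2\ell^2 .
\end{align}
Only the part even under $(u,u')\to(-u,-u')$ contributes. It contains a term $-2\ell\ell'$, which integrates to zero. What remains is
\begin{equation}
\boxed{\;\cO_-=\frac\pi2\int du\,du'\,p(u)\,p'(u')\,\frac{1-uu'}{u-u'}\left[\ell(u)\ln\frac{(u-u')^2}{1-u'^2}-\ell(u')\ln\frac{(u-u')^2}{1-u^2}\right]\;}\label{Om}
\end{equation}

For odd profiles Eq.~(\ref{I1}) alone gives the two-gluon amplitudes,
\begin{equation}
\cP_+=-\pi\!\int\! du\,du'\,p\,p'L_\delta,\qquad \cP_-=-\pi\!\int\! du\,du'\,p\,p'\,\frac{(1-u^2)\ell-(1-u'^2)\ell'}{u-u'} .
\end{equation}
For $p=p'=u$ they are
\begin{equation}
\cP_+=2\pi\simeq6.283,\qquad \cP_-=\frac{8\pi}{45}(15-\pi^2)\simeq2.865,\label{PB}
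\end{equation}
in line with the ratio of about 2 quoted in Ref.~\cite{Chernyak}.

We now evaluate Eqs.~(\ref{Op}) and (\ref{Om}) for $p=p'=u^2$. Put $\delta=z-z'$ and $\tau=\ln z\zb$, so that $L_\delta-\lambda=\ln\delta^2-\tau$. The autocorrelation of $u^2$ in $z$ is $\frac15-|\delta|+\frac43\delta^2-\frac8{15}|\delta|^5$, and $\int dz'\,u'^2\ln|\delta|=\frac16(\tau+u^3\ell)-\frac19-\frac13u^2$. Hence
\[
\int\! dz\,dz'\,u^2u'^2\ln^2|\delta|=\frac{79}{162},\qquad \int\! dz\,dz'\,u^2u'^2\,\tau\ln|\delta|=\frac{17}{27}-\frac{\pi^2}{54},\qquad \int\! dz\,u^2\tau=-\frac89 .
\]
These three numbers determine $\cO_+$. Next, $\cO_-=\pi\int du\,u^2\ell\,Z$ with
\begin{align*}
Z&={\rm PV}\!\int\! du'\,u'^2(1-uu')\frac{L_\delta-\lambda'}{u-u'}\\
&=u^2(1-u^2)\,\Omega-\big(\tfrac43u-2u^3\big)\tau+\big(1-4u^2+\tfrac{11}3u^4\big)\ell+\tfrac{10}3u(1-u^2),
\end{align*}
where $\Omega=\frac12(\ln^2z-\ln^2\zb)-{\rm Li}_2(z)+{\rm Li}_2(\zb)$. We integrate the first term by parts, using $d\Omega/dz=\tau/(z\zb)$ and the primitive of $u^4(1-u^2)\ell$ that vanishes at $u=\pm1$. With $\zeta_k=\zeta(k)$, the four terms contribute to $\cO_-/\pi$, in order,
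\[
-\tfrac{24}{35}\zeta_3-\tfrac{1156}{4725},\qquad -\tfrac{1012}{675},\qquad \tfrac{4}{105}\pi^2+\tfrac{152}{135},\qquad \tfrac{28}{27}.
\]
The results are
\begin{equation}
\cO_+=\frac{4\pi}{27}(\pi^2+3)\simeq5.990,\qquad \cO_-=\frac{4\pi}{105}(\pi^2+11-18\zeta_3)\simeq-0.092 .\label{OB}
\end{equation}
The Born Odderon thus populates almost only $J_z=0$. For $\alpha_s=0.45$ one has $\cO_\gamma\simeq0.68$, or $11\%$ of $\cO_+$, which agrees with the estimate of the photon contribution in Ref.~\cite{PSSW}.

\subsection{High energy evolution}

Let $y=(N_c\alpha_s/\pi)\ln(s/s_0)$, with $s_0\sim|t|$ and fixed coupling. At LL accuracy one inserts $e^{y\hat\chi}$ in $\cP_\pm$ and $e^{y\hat K}$ in $\cO_\pm$. Here $\hat\chi$ and $\hat K$ are the BFKL and BKP kernels, self-adjoint for $\langle\,,\rangle$ and $(\,,)$ respectively. The photon term does not evolve at this accuracy. We use two published results.

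(i) The kernel $\hat\chi$ has a complete orthogonal set of eigenfunctions $\Psi_{n,\nu}$, with $n\in\mathbb Z$, $\nu\in\mathbb R$ and $(n,\nu)\sim(-n,-\nu)$ \cite{Lipatov}. They are the amputated Fourier transforms of the conformal functions $E^{n,\nu}$. Their eigenvalues are
\begin{equation}
\chi_n(\nu)=2\psi(1)-2\,{\rm Re}\,\psi\Big(\frac{1+|n|}2+i\nu\Big).
\end{equation}

(ii) For odd $n$, $V\Psi_{n,\nu}$ is an eigenfunction of $\hat K$ with the same eigenvalue \cite{BLV}. On odd functions $\Theta$ vanishing at $w=\pm1$ the BFKL kernel is $\hat\chi\Theta=[W(w)-W(-w)]/4\pi$, with $W$ built from $\Theta$. Equation (\ref{W}) therefore becomes the BLV relation
\begin{equation}
(V\Theta,VF)=-\langle\hat\chi\Theta,F\rangle .\label{blv}
\end{equation}

We first put the eigenfunctions in a convenient form. Let
\begin{equation}
a=\frac{n-1}2+i\nu,\qquad b=a-n=-1-a^* .
\end{equation}
At fixed $t$, $E^{n,\nu}$ reduces to a function $E(x)$ of $x=|\vec p|\rho_{12}/4$, where $\rho_{12}$ is the complex separation of the gluons. Its Casimir equations are $x^2(\partial_x^2+1)E=b(b+1)E$ and the complex conjugate operator equation with $a$. The Fourier transform $\Lambda$ of $E/|x|^2$, with kernel $e^{i(wx^*+w^*x)}$, then obeys Legendre's equation of degree $a$ in $w$ and of degree $b$ in $w^*$. The single-valued solution is
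\begin{equation}
\Lambda=P_a(w)P_b(-w^*)+(-1)^nP_a(-w)P_b(w^*),\qquad \Psi_{n,\nu}=|1-w^2|^2\,\partial_w\partial_{w^*}\Lambda .
\end{equation}
Indeed $\sin\pi a=(-1)^n\sin\pi b$, so the logarithms at $w=\pm1$ combine into $\ln|1\mp w|^2$. Note that $\Lambda^*=(-1)^n\Lambda$. (The spectral theory of such pairs of equations is developed in Ref.~\cite{MolNer}.)

The continuum normalization is fixed by the behavior at large $w$,
\[
\Lambda\simeq2\cos\pi b\,\big[\gamma_a\gamma_b(2w)^a(2w^*)^b-\gamma_{-1-a}\gamma_{-1-b}(2w)^{-1-a}(2w^*)^{-1-b}\big],
\]
where $\gamma_a=\Gamma(a+\frac12)/[\sqrt\pi\,\Gamma(a+1)]$. Using $\gamma_a\gamma_{-1-a}=\tan\pi a/[\pi(a+\frac12)]$ we obtain
\begin{equation}
\langle\Psi_{n,\nu},\Psi_{n',\nu'}\rangle=\frac{8\,|a(a+1)\sin\pi a|^2}{|2a+1|^2}\,\big[\delta_{nn'}\delta(\nu-\nu')+\delta_{n,-n'}\delta(\nu+\nu')\big].\label{norm}
\end{equation}

Next we project $F$, taking $n$ even for odd $p$ and $n$ odd for even $p$. For massless quarks $F$ is holomorphic off the interval $[-1,1]$, and $\partial_{w^*}F=\pi(1-u^2)p(u)\,\delta({\rm Im}\,w)$. The two-dimensional overlap therefore collapses to that interval:
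\begin{equation}
\int d^2w\,F\,\partial_w\partial_{w^*}\Lambda=-2\pi\int du\,p(u)\,(1-u^2)\,\frac{dP_a(u)}{du}\,P_b(-u).\label{ov}
\end{equation}
We understand this for smooth wave packets in $\nu$ supported away from $\nu=0$. Such packets fall faster than any power of $\ln|w|$ relative to $\Lambda$, so there is no boundary term at infinity.

Now $(1-u^2)\,dP_a/du=a(a+1)(P_{a-1}-P_{a+1})/(2a+1)$. For a polynomial $p$, the recurrence $(2a+1)uP_a=(a+1)P_{a+1}+aP_{a-1}$ defines finitely many rational functions $r_m(a)$, with $m-n$ even, through
\begin{equation}
p(u)\,\frac{P_{a-1}(u)-P_{a+1}(u)}{2a+1}=\sum_mr_m(a)\,P_{a-m}(u).
\end{equation}
Legendre's equation gives
\[
\int du\,P_c(u)P_b(-u)=\frac2\pi\,\frac{\sin\pi c-\sin\pi b}{(c-b)(c+b+1)} .
\]
This vanishes when $c-b$ is a nonzero even integer, and equals $2\cos\pi b/(2b+1)$ at $c=b$. Only $m=n$ survives, and the overlap (\ref{ov}) equals $-4\pi\,a(a+1)\,r_n(a)\cos\pi b/(2b+1)$.

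We multiply two overlaps and divide by twice the prefactor in Eq.~(\ref{norm}), since each state is counted twice. With $(-1)^n\cos^2\pi b=-|\cos\pi b|^2$ and $|2a+1|^2=-(2a+1)(2b+1)$, the spectral densities are
\begin{equation}
\rho_n^+=\pi^2|\cot\pi a|^2\,r_n'^*\,r_n,\qquad
\rho_n^-=\pi^2|\cot\pi a|^2\,r_n'\,r_n\,\frac{(2a+1)\,a(a+1)}{(2b+1)\,b(b+1)} .\label{rho}
\end{equation}
The last factor has modulus one. By (i), (ii) and Eq.~(\ref{blv}),
\begin{equation}
\cP_\pm(y)=\sum_{n\ \rm even}\int_{-\infty}^{\infty}\!d\nu\,\rho^\pm_n\,e^{y\chi_n},\qquad
\cO_\pm(y)=-\sum_{n\ \rm odd}\int_{-\infty}^{\infty}\!d\nu\,\rho^\pm_n\,\chi_n\,e^{y\chi_n}.\label{spec}
\end{equation}
The second formula presupposes that $VF$ lies in the closed span of the BLV states. We prove this in Sec.~\ref{compl}.

For $p=u$ the nonvanishing coefficients with $n\ge0$ are
\[
r_0=\frac1{(2a-1)(2a+3)},\qquad r_2=\frac{a-1}{4a^2-1},
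\]
and for $p=u^2$ they are
\[
r_1=\frac{a^2+a-3}{(2a+1)(4a^2-9)},\qquad r_3=\frac{(a-1)(a-2)}{(4a^2-1)(2a-3)} .
\]
Negative $n$ contribute equally, and $\nu\to-\nu$ selects the real part of $\rho_n^-$. We arrive at
\begin{equation}
\cP_\pm(y)=\frac{\pi^2}{16}\int_{-\infty}^\infty\!d\nu\,\tanh^2\!\pi\nu\left[\frac{e^{y\chi_0}}{(1+\nu^2)^2}+\frac{1+4\nu^2}{2\nu^2(1+\nu^2)}\,\frac{9\pm4\nu^2}{9+4\nu^2}\,e^{y\chi_2}\right]\label{Py}
\end{equation}
and at the evolved Odderon amplitudes
\begin{equation}
\boxed{\;\cO_\pm(y)=-2\pi^2\int_{-\infty}^\infty\!d\nu\,\coth^2\!\pi\nu\,\Big[R_1^\pm\,\chi_1e^{y\chi_1}+R_3^\pm\,\chi_3e^{y\chi_3}\Big]\;}\label{Oy}
\end{equation}
with
\begin{gather}
R_1^+=\frac{9+7\nu^2+\nu^4}{(1+4\nu^2)(9+4\nu^2)^2},\qquad
R_1^-=\frac{9+8\nu^2-\nu^6}{(1+\nu^2)(1+4\nu^2)(9+4\nu^2)^2},\nonumber\\
R_3^\pm=\frac{\nu^2(1+\nu^2)}{(9+4\nu^2)(1+4\nu^2)^2}\,\frac{4\pm\nu^2}{4+\nu^2}.
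\end{gather}

\subsection{Completeness of the Odderon states}\label{compl}

For an even profile $F$ grows like $-w\int du\,p$, so $\langle F,F\rangle$ diverges logarithmically. This is the origin of the $1/\nu^2$ pole in $\rho_{\pm1}$. One must therefore exclude an additional contribution at $\nu=0$, as well as contributions of other BKP states.

By Eq.~(\ref{blv}), the right-hand side of Eq.~(\ref{Oy}) for $\cO_+$ at $y=0$ is the squared norm of the projection of $VF$ on the closed span of the BLV states. The full squared norm is known from Eq.~(\ref{OB}). It suffices to show that the two are equal.

Put $\xi=i\nu$ and $S(\xi)=\psi(1+\xi)-\psi(1)$. Then $\chi_1=-S(\xi)-S(-\xi)$ and $\chi_3=\chi_1-2/(1+\nu^2)$. Let $R=R_1^++R_3^+$ and $\tilde R=R_3^+/(1+\nu^2)$, regarded as functions of $\xi$. The projected norm is
\begin{equation}
4\pi^2\,{\rm PV}\!\int d\nu\,\coth^2\!\pi\nu\,(SR+\tilde R)=8\pi\Big[\tfrac12\zeta_2R(0)+\sum_{j\ge1}\partial_\xi(SR+\tilde R)\big|_{\xi=j}\Big].\label{res}
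\end{equation}
We have closed the contour to the right. The poles of $R$ and $\tilde R$ lie at half-integers and are cancelled by the double zeros of $\cot^2\pi\xi$. The first term is half the residue at the origin.

Partial fractions give
\[
128R=\frac{17}{1-4\xi^2}-\frac{1}{9-4\xi^2}+\frac{27}{(9-4\xi^2)^2}-\frac{3}{(1-4\xi^2)^2}.
\]
Hence $R(\xi)=U(\xi-1)-U(\xi)$ and $R(0)=-2U(0)$, where
\[
128\,U=-\frac{47/12}{\xi+\frac12}-\frac1{24}\Big[\frac1{\xi-\frac12}+\frac1{\xi+\frac32}\Big]+\frac3{16}\Big[\frac1{(\xi-\frac12)^2}-\frac1{(\xi+\frac32)^2}\Big].
\]
Since $S(\xi+1)-S(\xi)=1/(\xi+1)$, summation by parts turns the terms containing $R$ into a sum of rational functions. The two sums that remain are
\[
\sum_{j\ge0}\partial_\xi\frac{U}{\xi+1}\bigg|_{\xi=j}=\frac{\zeta_2}9+\frac1{128}\Big(\frac{106}9-7\zeta_3\Big),\qquad
\sum_{j\ge1}\partial_\xi\tilde R\big|_{\xi=j}=\frac1{128}\Big(7\zeta_3-\frac{14}3\Big).
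\]
The $\zeta_3$ terms cancel, and Eq.~(\ref{res}) equals $8\pi(\zeta_2/9+1/18)=\frac{4\pi}{27}(\pi^2+3)$. This is exactly the value in Eq.~(\ref{OB}).

So $VF$ lies in the span for $p=u^2$. So does its complex conjugate, because $\Psi^*=-\Psi$ for odd $n$. This proves Eq.~(\ref{Oy}) for both helicities. Any other even polynomial is a multiple of $u^2$ plus a profile with $\int du\,p=0$. For the latter $F$ is normalizable and (i) applies. Equation (\ref{spec}) therefore holds for every finite Gegenbauer expansion of the GDAs.

The Pomeron provides a separate check of the normalization. From
\[
\int d\nu\,\frac{\tanh^2\pi\nu}{\nu^2+c^2}=\frac\pi c-\frac{2}{\pi c}\,\psi^{(1)}(c+\tfrac12),
\]
the spins $0$ and $\pm2$ contribute to $\cP_+(0)$ the amounts
\begin{equation}
\frac\pi8(10-7\zeta_3)\simeq0.623\qquad\text{and}\qquad\frac\pi8(6+7\zeta_3)\simeq5.661,\label{split}
\end{equation}
whose sum is $2\pi$. The same methods reproduce $\cP_-(0)$ and $\cO_-(0)$ of Eqs.~(\ref{PB}) and (\ref{OB}).

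\section{Charge asymmetries and their energy dependence}

The asymmetry of Ref.~\cite{PSSW} is $A=\int\cos\theta\cos\theta'\,d\sigma/\!\int d\sigma$, for unpolarized photons. The angular integrals in Eq.~(\ref{M}) involve
\begin{gather}
X=\int d\cos\theta\,\cos\theta\,G_1G_0^*=\beta f_1\Big[-\frac{3-\beta^2}3f_0^*+\frac{4\beta^2}{15}f_2^*\Big],\nonumber\\
N_1=\int d\cos\theta\,|G_1|^2=\frac23\beta^2|f_1|^2,\qquad
N_0=\int d\cos\theta\,|G_0|^2=\frac{(3-\beta^2)^2}2|f_0|^2+\frac{2\beta^4}5|f_2|^2 .
\end{gather}
Since $\cP_\pm$ and $\cO_\pm$ are real,
\begin{equation}
A=\frac{-2\kappa\alpha_s\,(\cP_++\cP_-)\,(\bar\cO-\cO_\gamma)\;{\rm Im}(XX')}{(\cP_+^2+\cP_-^2)\,N_1N_1'+\kappa^2\alpha_s^2\sum_\pm(\cO_\pm-\cO_\gamma)^2\,N_0N_0'},\qquad
\bar\cO=\frac{\cP_+\cO_++\cP_-\cO_-}{\cP_++\cP_-}.\label{A}
\end{equation}
For the asymmetry $\hat A$, which is integrated over the mass of the lower pair, one replaces $X'$, $N_0'$ and $N_1'$ by their integrals. At $y=0$, Eqs.~(\ref{PB}) and (\ref{OB}) turn Eq.~(\ref{A}) into a closed expression for the Born asymmetry of Ref.~\cite{PSSW}, with $\bar\cO(0)\simeq4.085$. For $y\geq0$ we obtain the following properties.

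\emph{The Odderon amplitude decreases monotonically.} We have $\rho_n^+\ge0$, $|\rho_n^-|=\rho^+_n$, and $\chi_n\le0$ for odd $n$. Hence $\cO_+(y)$ is positive, decreasing and convex, and $|\cO_-(y)|<\cO_+(y)$. Expanding Eq.~(\ref{Oy}) about $\nu=0$, with $\chi_1=-2\zeta_3\nu^2+2\zeta_5\nu^4+\dots$, gives
\begin{equation}
\cO_\pm(y)=\frac29\sqrt{\frac{2\pi\zeta_3}{y}}\left[1+\frac{h_\pm}y+O(y^{-2})\right],\qquad
h_+=\frac{6\pi^2-37}{36\zeta_3}+\frac{\zeta_5}{8\zeta_3^2},\qquad h_-=h_+-\frac2{9\zeta_3}.\label{Oas}
\end{equation}
Numerically the prefactor is $0.611/\sqrt y$, with $h_+\simeq0.60$ and $h_-\simeq0.42$. The two helicity amplitudes, which differ by a factor of 65 in magnitude at Born level, become equal.

\emph{The Odderon interference never changes sign.} The $n=2$ integrand of $\cP_-$ is positive for $|\nu|<3/2$ and negative beyond, and $\chi_2$ decreases with $|\nu|$. Its integral is therefore at least $e^{y\chi_2(3/2)}$ times its value at $y=0$. That value is $2.865-0.623>0$. Thus $0<\cP_-<\cP_+$, which implies
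\begin{equation}
0<\bar\cO(y)<\cO_+(y)\qquad\text{for all }y\ge0 .\label{ineq}
\end{equation}

\emph{The Pomeron cross section at first decreases.} By Eq.~(\ref{split}), $90\%$ of the Born $J_z=0$ amplitude sits in the spins $\pm2$, for which $\chi_2\le4\ln2-4<0$. Write $\partial_y\cP_+(0)=d_0-d_2$, separating the two spins. Then
\[
d_0\le4\ln2\times0.623<1.73,\qquad d_2\ge(4-4\ln2)\times5.66>6.94,\qquad \partial_y\cP_-(0)\le d_0+d_2 .
\]
It follows that at $y=0$
\begin{equation}
\tfrac12\partial_y(\cP_+^2+\cP_-^2)\le(\cP_++\cP_-)\,d_0-(\cP_+-\cP_-)\,d_2<0 .
\end{equation}
The enhancement anticipated in Ref.~\cite{PSSW} sets in only at larger $y$, where
\begin{equation}
\cP_\pm(y)=\frac{\pi^{9/2}}{32}\,\frac{e^{4y\ln2}}{(14\zeta_3y)^{3/2}}\,\big[1+O(1/y)\big].
\end{equation}

\emph{The asymmetry reverses its sign.} In Eq.~(\ref{A}) the only energy-dependent factor that can vanish is $\bar\cO(y)-\cO_\gamma$. It is positive at $y=0$ when $\alpha_s^3>27\pi\alpha/[10\,\bar\cO(0)]$, which holds for $\alpha_s\ge0.25$. By Eqs.~(\ref{Oas}) and (\ref{ineq}), it is negative for all $y\ge y_*$, where $y_*$ is the unique solution of
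\begin{equation}
\cO_+(y_*)=\frac{27\pi}{10}\,\frac{\alpha}{\alpha_s^3}.
\end{equation}
Consequently there is a $y_0$ between $0$ and $y_*$ at which $A$ and $\hat A$ vanish for all pair masses at once. Its value does not depend on $f_0$, $f_1$ or $f_2$, so it is common to the four GDA models of Ref.~\cite{PSSW}. Beyond $y_*$ the asymmetry has the sign of Pomeron--photon interference, opposite to the Born prediction. Asymptotically it falls as $y^{3/2}e^{-4y\ln2}$, while its Odderon part falls as $y\,e^{-4y\ln2}$.

For orientation only, we may truncate Eq.~(\ref{Oas}) and set $\cP_+=\cP_-$. This gives $y_0\approx1.5$ for $\alpha_s=0.45$. The point $s=400\,{\rm GeV}^2$, $|t|=1\,{\rm GeV}^2$ considered in Ref.~\cite{PSSW} corresponds to $y\approx2.6$ for the same coupling and $s_0=|t|$. On this estimate, evolution matters already at the energies proposed for the measurement.

\section{Conclusion}

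We have obtained the Odderon amplitude of reaction (\ref{proc}) analytically, at Born level for arbitrary GDAs and at all energies in the LL approximation for any finite Gegenbauer expansion. The direct two-loop calculation and the spectral calculation are independent and agree at $y=0$. This agreement proves that the BLV states exhaust the amplitude. For the asymptotic GDAs, the charge asymmetry is given by Eq.~(\ref{A}) in terms of the four one-dimensional integrals (\ref{Py}) and (\ref{Oy}).

Photon exchange, a $10\%$ effect at Born level, eventually dominates the charge-odd amplitude, so a nonzero asymmetry does not by itself signal the Odderon. The Odderon can be recognized by the sign of the asymmetry relative to the photon term, and by the zero at which the two cancel. The position of this zero is free of the uncertainty in the $\pi\pi$ phases and resonances.

These statements hold at LL accuracy with fixed coupling and massless quarks. We have not included next-to-leading corrections, among them the real part of the Pomeron amplitude, nor multiple exchanges such as photon plus Pomeron. At $|t|$ of a few GeV$^2$ these may be large, and $s_0$ is not fixed at this order. The energy of the sign change is therefore not yet a precision prediction.

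\end{document}
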